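\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsthm,amsfonts,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\free}{\mathrm{free}}

\begin{document}

\title[Free dynamics of two-magnon wave packets]{A short proof of the spin wave approximation for two-magnon dynamics in the Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin wave theory predicts that slow magnons in a Heisenberg ferromagnet move almost independently. Kwa\'snicki, Napi\'orkowski, Petrat and Pietruszka recently proved this for two-magnon wave packets in the spin-$\frac12$ chain, by diagonalizing the two-magnon Hamiltonian and estimating discrete singular integrals. We give a proof that needs neither step. An explicit correction turns each free mode into an approximate eigenfunction whose error is a multiple of that same mode. Duhamel's formula and the orthogonality of sines and cosines then give the theorem, with explicit constants. The same identity shows that the timescale is optimal.
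\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction.}
Quantum spin chains are among the few interacting systems whose excitations can be followed in real time in the laboratory, down to a single pair of flipped spins \cite{Fukuhara}. For the ferromagnet, the standard description of these excitations is Bloch's spin wave theory \cite{Bloch}, in which they are free bosons, called magnons. Actual magnons scatter and can bind \cite{Bethe,Dyson,Wortis}, so this description can hold only for a limited time. One would like to know how long that time is.

Most rigorous work on spin waves concerns static quantities, such as the free energy \cite{CGS,NS,Klippel} or the bottom of the spectrum \cite{NSS}. The dynamical question was taken up by Kwa\'snicki, Napi\'orkowski, Petrat and Pietruszka \cite{KNPP}. They showed that on a ring of $L$ sites, a packet of two magnons with momenta of order $\varepsilon$ stays close to its free evolution for times $t\ll L/\varepsilon^2$. Their proof, the only one we know of, expands the packet in the exact Bethe eigenfunctions. It requires a classification of the solutions of the Bethe equations, bounds on the eigenvalues and eigenfunctions, and uniform $\ell^2$ bounds for two singular operators, which are derived from the discrete Hilbert transform.

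In this note we prove their theorem without any information about the spectrum. The new ingredient is one trigonometric identity, Proposition~\ref{prop:key}. The argument is self-contained, and it does not distinguish between even and odd $L$.

\subsection{The Heisenberg chain and its spin waves.}
Let $L\ge4$ and $\Lambda=\{1,\dots,L\}$, with sites added modulo $L$. The spin-$\frac12$ Heisenberg ferromagnet on $\mathcal H_\Lambda=\bigotimes_{x\in\Lambda}\C^2$ has the Hamiltonian
\begin{equation}\label{eq:H}
H_\Lambda=\sum_{x\in\Lambda}\Big(\frac14-\mathbf S_x\cdot\mathbf S_{x+1}\Big)=\frac12\sum_{x\in\Lambda}(1-T_{x,x+1}),
\end{equation}
where $T_{x,y}$ exchanges the spins at $x$ and $y$. Let $\Omega$ be the state with every spin down, and let $S_x^+$ raise the spin at $x$. The operators $S_x^+$ commute, $(S_x^+)^2=0$, and the vectors $S_x^+S_y^+\Omega$ with $1\le x<y\le L$ are orthonormal. For $n\in\Z$, the operator
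\[
S^+(n)=\sum_{x\in\Lambda}e^{2\pi i nx/L}S_x^+
\]
creates a magnon: $S^+(n)\Omega$ is an eigenvector of $H_\Lambda$ with energy $1-\cos(2\pi n/L)$.

\subsection{Main result.}
Fix $K\in\Z$, which labels the total momentum $P=2\pi K/L$. The relative momenta are
\[
p_k=\frac{2\pi k}{L},\qquad k\in\cK:=\Big\{k\in\tfrac K2+\Z\;:\;0\le k\le\tfrac L2-1\Big\}.
\]
This is the set $\cK_K$ of \cite{KNPP}, with its four parity cases written as one. With $\delta=\cos(\pi K/L)$, the two-magnon states and the sums of their one-magnon energies are
\[
\Psi_k=\frac1L\,S^+\big(\tfrac K2+k\big)S^+\big(\tfrac K2-k\big)\Omega,\qquad E_k=2-2\delta\cos p_k .
\]
Given complex coefficients $(c_k)_{k\in\cK}$, we compare the true and the free evolution of a packet:
\[
\Psi^0=\sum_{k\in\cK}c_k\Psi_k,\qquad \Psi^t=e^{-iH_\Lambda t}\Psi^0,\qquad \Psi^{t,\free}=\sum_{k\in\cK}c_ke^{-iE_kt}\Psi_k .
\]
The hypotheses are expressed through
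\[
\Gamma_k=\delta-\cos p_k,\qquad \tilde E'_k=4\pi\delta\sin p_k .
\]

\begin{theorem}\label{thm:main}
Let $K\in\Z$, $L\ge\max\{4,2|K|+1\}$ and $0<\varepsilon<1$. Suppose that $\|\Psi^0\|=1$ and
\begin{equation}\label{eq:hyp}
\sum_{k\in\cK}|c_k\Gamma_k|^2\le\varepsilon^4,\qquad
\sum_{k\in\cK\setminus\{0\}}\Big|\frac{c_k\Gamma_k}{\tilde E'_k}\Big|^2\le\varepsilon^2 .
\end{equation}
Then for all $t\ge0$,
\begin{equation}\label{eq:main}
\|\Psi^t-\Psi^{t,\free}\|\le\frac{12\,\varepsilon^2t}{L}+\pi(8+|K|)\,\varepsilon .
\end{equation}
In particular, with $C_K=144+\pi^2(8+|K|)^2$,
\begin{equation}\label{eq:mainsq}
\|\Psi^t-\Psi^{t,\free}\|^2\le C_K\Big(\frac{t^2\varepsilon^4}{L^2}+\varepsilon^2\Big).
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\begin{remark}
\begin{enumerate}[(a)]
\item Estimate \eqref{eq:mainsq} is \cite[Theorem 1]{KNPP}, under the same hypotheses on the packet. There $L$ must exceed a threshold $L_0(K,\varepsilon)$, which absorbs an additional error $t^2/L^5$. That error does not arise here, and our threshold is independent of $\varepsilon$.
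\item The condition $L>2|K|$ only ensures that $\delta\ne0$, so that \eqref{eq:hyp} makes sense.
\end{enumerate}
\end{remark}

\subsection{Optimality.}
In \cite[Section 1.4]{KNPP} the timescale $L/\varepsilon^2$ is argued to be optimal, by a heuristic supported by an exact computation for $K=0$. Our identity yields a proof for every $K$. The following statement is not needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:opt}
Fix $K\in\Z$ and $0<\varepsilon\le\frac13$. For all large $L$ there are a normalized packet satisfying \eqref{eq:hyp} and a time $0<t\le2L/\varepsilon^2$ such that $\|\Psi^t-\Psi^{t,\free}\|\ge1$.
\end{proposition}

\subsection{Organization and strategy of proof.}
In Section~\ref{sec:reduction} we pass to the distance $X$ between the two magnons. This reduction is classical \cite{Bethe,Wortis} and is also the first step of \cite{KNPP}. The free mode $\cos(p_kX)$ solves the resulting eigenvalue equation everywhere except at contact, where it has the defect $\Gamma_k$. Since all these defects are multiples of a single vector, they can add up coherently. Duhamel's formula applied directly therefore gives the bound $\sqrt2\,\varepsilon^2t$ of \cite[Proposition 4.2]{KNPP}, which lacks the factor $1/L$.

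In Section~\ref{sec:approx} we remove the defect by adding a multiple of $(L-2X)\sin(p_kX)$. The error that remains is $O(\Gamma_k/L)$ times $\cos(p_kX)$ itself, so the errors of different modes add in $\ell^2$. In Section~\ref{sec:proof} we apply Duhamel's formula to the corrected evolution. The first hypothesis in \eqref{eq:hyp} then bounds the error, and the second bounds the correction.

Adding a small corrector before using Duhamel's formula is a standard device, familiar from adiabatic theory \cite{Kato} and normal forms \cite{Shatah}. The shape of ours is suggested by Bethe's wave function, see Remark~\ref{rem:bethe}. The Gram identity \eqref{eq:gram}, and the bound $|c_0|\le1$ that follows from it, appear in \cite[Section 4]{KNPP}; we include their proofs.

\medskip
\noindent\textbf{Notation.} The index $k=0$ belongs to $\cK$ only if $K$ is even. For odd $K$, all terms with this index are to be read as zero.

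\section{Reduction to a one-body problem}\label{sec:reduction}

Let $\mathfrak h$ be the Hilbert space of functions $f:\{1,\dots,L-1\}\to\C$ with
\begin{equation}\label{eq:sym}
f(L-X)=(-1)^Kf(X),
\end{equation}
normed by $\|f\|^2=\frac2L\sum_{X=1}^{L-1}|f(X)|^2$. Define
\[
(hf)(X)=\sum_{Y\sim X}\big(f(X)-\delta f(Y)\big),
\]
where $Y\sim X$ means that $Y=X\pm1$ and $1\le Y\le L-1$. The matrix of $h$ is real and symmetric, and it commutes with the reflection $X\mapsto L-X$. Thus $h$ is a self-adjoint operator on $\mathfrak h$. For $k\in\cK$ we have $e^{ip_kL}=(-1)^K$, so the free mode
\[
w_k(X)=\cos(p_kX)
\]
belongs to $\mathfrak h$. Finally, define $\cU:\mathfrak h\to\mathcal H_\Lambda$ by
\[
\cU f=\frac1L\sum_{X=1}^{L-1}f(X)\,\Phi_X,\qquad
\Phi_X=\sum_{x\in\Lambda}e^{iP(x+X/2)}S_x^+S_{x+X}^+\Omega .
\]

\begin{lemma}\label{lem:reduction}
The map $\cU$ is an isometry, $\cU w_k=\Psi_k$ for $k\in\cK$, and $H_\Lambda\cU=\cU h$.
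\end{lemma}

\begin{proof}
Each pair of distinct sites occurs twice in $\cU f$, with the labels $(x,X)$ and $(x+X,L-X)$. The two coefficients agree, by \eqref{eq:sym} and $e^{iPL/2}=(-1)^K$. Hence
\[
\|\cU f\|^2=\frac12\sum_{x\in\Lambda}\sum_{X=1}^{L-1}\Big|\frac{2f(X)}{L}\Big|^2=\|f\|^2 .
\]

Next, expand the product defining $\Psi_k$, calling $x+X$ the site raised by the first factor and $x$ the site raised by the second. This gives $\Psi_k=\frac1L\sum_{X=1}^{L-1}e^{ip_kX}\Phi_X$. The two factors commute, so the same formula holds with $-p_k$ in place of $p_k$. The average of the two formulas is $\Psi_k=\cU w_k$.

By \eqref{eq:H}, $H_\Lambda$ maps a spin configuration to half the sum, over all moves of an up spin to a neighboring down site, of the old configuration minus the new one. For the configuration $S_x^+S_{x+X}^+\Omega$ and each $Y\sim X$, exactly two moves change $X$ to $Y$, and there are no other moves. These two moves shift the midpoint $x+X/2$ by $+\frac12$ and $-\frac12$. Since $\frac12(e^{iP/2}+e^{-iP/2})=\delta$, summing over $x$ gives
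\[
H_\Lambda\Phi_X=\sum_{Y\sim X}(\Phi_X-\delta\,\Phi_Y).
\]
As the matrix of $h$ is symmetric, this is the identity $H_\Lambda\cU=\cU h$.
\end{proof}

\section{Approximate eigenfunctions of the effective Hamiltonian}\label{sec:approx}

\begin{definition}
For $k\in\cK\setminus\{0\}$ we have $0<p_k<\pi$, and we set
\[
v_k(X)=\frac{L-2X}{L-2}\,\frac{\sin(p_kX)}{\sin p_k},\qquad \nu_k=\frac4{L-2}.
\]
For $k=0$ we set
\[
v_0(X)=\frac{X(L-X)}{L-1},\qquad \nu_0=\frac2{L-1}.
\]
\end{definition}

Under $X\mapsto L-X$, the factor $L-2X$ changes sign and $\sin(p_kX)$ is multiplied by $-(-1)^K$. Hence $v_k\in\mathfrak h$ for $k\ne0$. Also $v_0\in\mathfrak h$ when $K$ is even, which is the only case in which it occurs.

\begin{proposition}\label{prop:key}
For every $k\in\cK$,
\begin{equation}\label{eq:key}
(h-E_k)(w_k+\Gamma_kv_k)=\delta\nu_k\Gamma_k\,w_k .
\end{equation}
\end{proposition}

\begin{proof}
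Use the defining formulas to extend $w_k$, $v_k$ and $u=w_k+\Gamma_kv_k$ to $X=0$ and $X=L$. The symmetry \eqref{eq:sym} continues to hold. Since $v_k(0)=0$ and $v_k(1)=1$, we have $u(0)=1$ and $u(1)=\cos p_k+\Gamma_k=\delta$. Thus $u(1)-\delta u(0)=0$, and by symmetry $u(L-1)-\delta u(L)=0$. These are exactly the two terms omitted from $h$ at the endpoints, so
\begin{equation}\label{eq:bulk}
(hu)(X)=2u(X)-\delta\big(u(X+1)+u(X-1)\big)\qquad\text{for all }1\le X\le L-1 .
\end{equation}
On the other hand,
\begin{align*}
w_k(X+1)+w_k(X-1)&=2\cos p_k\;w_k(X),\\
v_k(X+1)+v_k(X-1)&=2\cos p_k\;v_k(X)-\nu_k\,w_k(X).
\end{align*}
For $k\neq0$, the second line follows from
\begin{align*}
\sin(p(X+1))+\sin(p(X-1))&=2\cos p\,\sin(pX),\\
\sin(p(X+1))-\sin(p(X-1))&=2\sin p\,\cos(pX).
\end{align*}
For $k=0$, it says that the second difference of $X(L-X)$ is $-2$. Substituting into \eqref{eq:bulk} gives $hu=E_ku+\delta\nu_k\Gamma_kw_k$.
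\end{proof}

To sum \eqref{eq:key} over a packet we need only the orthogonality of trigonometric functions.

\begin{lemma}\label{lem:bessel}
For any complex numbers $(a_k)_{k\in\cK}$,
\begin{gather}
|a_0|^2\le\Big\|\sum_{k\in\cK}a_kw_k\Big\|^2\le2\sum_{k\in\cK}|a_k|^2,\label{eq:cos}\\
\Big\|\sum_{k\in\cK}a_kv_k\Big\|\le\Big(\sum_{k\in\cK\setminus\{0\}}\Big|\frac{a_k}{\sin p_k}\Big|^2\Big)^{1/2}+\frac{\sqrt2\,L}{3}\,|a_0| .\label{eq:sin}
\end{gather}
\end{lemma}

\begin{proof}
For $k,k'\in\cK$, both $k+k'$ and $k-k'$ are integers of modulus less than $L$. With respect to the inner product $\frac2L\sum_{X=0}^{L-1}\overline{f(X)}g(X)$, the functions $\sin(p_kX)$, $k\ne0$, are therefore orthonormal. The functions $\cos(p_kX)$ are orthogonal, with squared norm $1$ for $k\ne0$ and $2$ for $k=0$. Removing the term $X=0$, we obtain
\begin{equation}\label{eq:gram}
\Big\|\sum_{k\in\cK}a_kw_k\Big\|^2=|a_0|^2+\sum_{k\in\cK}|a_k|^2-\frac2L\Big|\sum_{k\in\cK}a_k\Big|^2 .
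\end{equation}
The upper bound in \eqref{eq:cos} is immediate. The lower bound follows from the Cauchy--Schwarz inequality, because $\cK$ has at most $L/2$ elements.

The factor $(L-2X)/(L-2)$ does not depend on $k$ and has modulus at most $1$ for $1\le X\le L-1$. Together with the orthonormality of the sines, this bounds the terms $k\ne0$ in \eqref{eq:sin}. For the remaining term, $0\le v_0\le L^2/(4(L-1))\le L/3$, so $\|v_0\|\le\sqrt2\,L/3$.
\end{proof}

\begin{remark}\label{rem:bethe}
In the variable $X$, Bethe's two-magnon scattering states \cite{Bethe} (see \cite{KM} for an exposition) take the form $\cos\big(p_kX-\varphi(1-2X/L)\big)$, where the phase shift $\varphi$ solves a transcendental equation. The term linear in $\varphi$ is $\varphi(1-2X/L)\sin(p_kX)$, a multiple of $v_k$. We keep only this term and choose its coefficient to satisfy the contact condition exactly. This remark explains the choice of $v_k$ and plays no part in the proof.
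\end{remark}

\section{Proof of the main result}\label{sec:proof}

For a continuously differentiable function $t\mapsto\phi^t\in\mathfrak h$, integrating the derivative of $e^{ihs}\phi^s$ gives Duhamel's bound
\begin{equation}\label{eq:duhamel}
\|e^{-iht}\phi^0-\phi^t\|\le\int_0^t\|(h-i\partial_s)\phi^s\|\,ds .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define the free evolution and its corrector by
\[
f^t=\sum_{k\in\cK}c_ke^{-iE_kt}w_k,\qquad g^t=\sum_{k\in\cK}c_k\Gamma_ke^{-iE_kt}v_k .
\]
By Lemma~\ref{lem:reduction}, $\|f^0\|=1$ and $\|\Psi^t-\Psi^{t,\free}\|=\|e^{-iht}f^0-f^t\|$. By Proposition~\ref{prop:key},
\[
(h-i\partial_t)(f^t+g^t)=r^t:=\delta\sum_{k\in\cK}\nu_kc_k\Gamma_ke^{-iE_kt}w_k .
\]
We apply \eqref{eq:duhamel} to $\phi^t=f^t+g^t$ and use the triangle inequality to get
\begin{equation}\label{eq:three}
\|\Psi^t-\Psi^{t,\free}\|\le\|g^0\|+\|g^t\|+\int_0^t\|r^s\|\,ds .
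\end{equation}
Since $|\delta\nu_k|\le8/L$, the bound \eqref{eq:cos} and the first hypothesis in \eqref{eq:hyp} give
\[
\|r^s\|\le\frac{8\sqrt2\,\varepsilon^2}{L}\le\frac{12\,\varepsilon^2}{L}\qquad\text{for all }s.
\]
Since $|\tilde E'_k|\le4\pi\sin p_k$, the bound \eqref{eq:sin} and the second hypothesis give
\[
\|g^s\|\le4\pi\varepsilon+\frac{\sqrt2\,L}{3}\,|c_0\Gamma_0|\qquad\text{for all }s.
\]
It remains to estimate $|c_0\Gamma_0|$. It is at most $\varepsilon^2$ by \eqref{eq:hyp}. It is also at most $1-\cos(\pi K/L)\le\pi^2K^2/(2L^2)$, because $|c_0|\le\|f^0\|=1$ by \eqref{eq:cos}. The geometric mean of these two bounds is $\pi|K|\varepsilon/(\sqrt2\,L)$, so
\[
\|g^s\|\le4\pi\varepsilon+\frac{\pi|K|}{3}\,\varepsilon .
\]
Now \eqref{eq:three} implies \eqref{eq:main}, and \eqref{eq:mainsq} follows by the Cauchy--Schwarz inequality.
\end{proof}

We finish with the lower bound. It comes from reading the right-hand side of \eqref{eq:key} as a shift of the energy.

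\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Choose $k=k(L)\in\cK\setminus\{0\}$ with $p_k\to\varepsilon$ as $L\to\infty$. Let $\Psi^0=c\Psi_k$ with $c=(1-2/L)^{-1/2}$; this state is normalized by \eqref{eq:gram}. Put $\eta=c\Gamma_k/\sin p_k$ and $\theta=\delta\nu_k\Gamma_k$. As $L\to\infty$,
\[
c\Gamma_k\to1-\cos\varepsilon,\qquad \eta\to\tan(\varepsilon/2),\qquad L\theta\to4(1-\cos\varepsilon).
\]
Note that $0.45\,\varepsilon^2\le1-\cos\varepsilon\le\varepsilon^2/2$ and $\tan(\varepsilon/2)<\varepsilon$. Hence, for large $L$, the hypotheses \eqref{eq:hyp} hold and the time $t=\pi/\theta$ lies in $(0,2L/\varepsilon^2]$.

Let $u=c(w_k+\Gamma_kv_k)$. By \eqref{eq:sin} we have $\|u-cw_k\|\le\eta$, and by \eqref{eq:key}
\[
(h-E_k-\theta)u=-\theta\,(u-cw_k).
\]
Apply \eqref{eq:duhamel} to $\phi^s=e^{-i(E_k+\theta)s}u$. Since $e^{-i\theta t}=-1$, it gives $\|e^{-iht}u+e^{-iE_kt}u\|\le\pi\eta$. Replacing $u$ by $cw_k$ and using Lemma~\ref{lem:reduction}, we find $\|\Psi^t+\Psi^{t,\free}\|\le(2+\pi)\eta$. As $\|\Psi^t\|=1$,
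\[
\|\Psi^t-\Psi^{t,\free}\|\ge2-(2+\pi)\eta .
\]
The right-hand side exceeds $1$ for large $L$, because $(2+\pi)\tan\frac16<0.9$.
\end{proof}

\end{document}
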